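\documentclass{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sd}{\triangle}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\reg}{\Sigma_{\rm reg}}

\title{Second- and Third-Order $\Gamma$-limits for the\\ Cahn--Hilliard Functional in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the second-order $\Gamma$-limit of the mass-constrained Cahn--Hilliard functional in every dimension, for every mass and in every $C^{1,\alpha}$ domain. In smooth domains we also determine the third-order $\Gamma$-limit for almost every mass, and we settle a conjecture of Leoni and Murray on subquadratic wells. Examples show that the first result fails in Lipschitz domains and that the second does not extend to all masses.
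\end{abstract}

\section{Introduction}

This paper concerns the higher-order terms in the development by $\Gamma$-convergence of the Cahn--Hilliard functional
\[
\F_\e(u):=\int_\Omega W(u)+\e^2|\nabla u|^2\,dx,\qquad u\in H^1(\Omega),\quad \int_\Omega u\,dx=m,
\]
extended by $\infty$ to the rest of $L^1(\Omega)$. Here $\Omega\subset\R^n$ is a bounded domain of measure one, $W$ has two wells $a<b$, and $a<m<b$. Following Anzellotti and Baldo \cite{AB}, set
\[
\F^{(1)}_\e:=\frac{\F_\e}{\e},\qquad \F^{(i+1)}_\e:=\frac{\F^{(i)}_\e-\inf\F^{(i)}}{\e},
\]
where $\F^{(i)}$ is the $\Gamma$-limit of $\F_\e^{(i)}$ in $L^1(\Omega)$.

Let $P$ denote the perimeter relative to $\Omega$, and let $\I(t):=\min\{P(F):F\subset\Omega,\ |F|=t\}$. We call $F$ \emph{isoperimetric} if $0<|F|<1$ and $P(F)=\I(|F|)$. Put
\[
v:=\frac{b-m}{b-a},\qquad P_0:=\I(v),\qquad c_W:=\int_a^b W^{1/2}\,ds,\qquad \sigma_0:=2c_W .
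\]
By \cite{Mo,St} (see also \cite{FT}), $\min\F^{(1)}=\sigma_0P_0$. The set $\mathcal U_1$ of minimizers of $\F^{(1)}$ consists of the functions $u_E:=a\one_E+b\one_{\Omega\setminus E}$ with $E$ isoperimetric and $|E|=v$. The interface of such a set has constant mean curvature $H_E$, by which we mean the \emph{sum} of the principal curvatures with respect to the outer normal $\nu$.

For $n\ge2$, the second-order term was first studied by Dal Maso, Fonseca and Leoni \cite{DFL}, for even subquadratic potentials and with an additional Dirichlet condition. Leoni and Murray \cite{LM1} computed $\F^{(2)}$ when $n\le7$, $\partial\Omega$ is of class $C^{2,\alpha}$, $W$ behaves in the same way at both wells, and $\I$ has a Taylor expansion at $v$. In \cite{LM2} they removed the hypothesis on $\I$ and kept the others. For Dirichlet problems we refer to \cite{ABO,FKL,CS}. To our knowledge, three questions have remained open:
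\begin{itemize}
\item the second-order limit for $n\ge8$, where interfaces may be singular, and in less regular domains;
\item the third-order limit, which matters because for a.e.\ mass $\F^{(2)}$ is constant on $\mathcal U_1$ and selects nothing;
\item the conjecture of \cite{LM1} on the scale of the first nonzero correction for symmetric subquadratic wells.
\end{itemize}

To state our results, let $z$ be the transition from $a$ to $b$ with $z'=W^{1/2}(z)$, translated so that $\int_\R tW(z(t))\,dt=0$. Let $\omega_a,\omega_b\in(0,\infty]$ be the limits of $W''$ at the wells, with $1/\infty:=0$, and define
\begin{gather*}
\sigma_1:=\int_\R \big(z-a\one_{\{t\le0\}}-b\one_{\{t>0\}}\big)\,dt,\qquad c_*:=\int_\R t^2W(z(t))\,dt,\\
\chi:=\frac v{\omega_a}+\frac{1-v}{\omega_b},\qquad \Lambda_E:=\frac{\sigma_0H_E}{b-a},\qquad \beta_E:=\frac{\sigma_1P_0-\chi\Lambda_E}{b-a}.
\end{gather*}

\begin{theorem}\label{T1}
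Let $n\ge2$, assume \eqref{H0}--\eqref{H2}, and let $\partial\Omega$ be of class $C^{1,\alpha}$ for some $\alpha\in(0,1]$. Then, for every $m\in(a,b)$,
\begin{equation}\label{F2}
\F^{(2)}(u_E)=\sigma_1P_0\Lambda_E-\tfrac12\chi\Lambda_E^2\qquad\text{if }u_E\in\mathcal U_1,
\end{equation}
and $\F^{(2)}=\infty$ otherwise. The $\Gamma$-$\liminf$ inequality holds in every Lipschitz domain.
\end{theorem}

When $\omega_a=\omega_b$, \eqref{F2} is the formula of \cite{LM1} with the shift $\tau_u$ of that paper eliminated.

Now let $\partial\Omega$ be smooth. Let $\reg$ be the regular part of the interface of $E$ and $A$ its second fundamental form. Let $\II$ be the second fundamental form of $\partial\Omega$, nonnegative for convex $\Omega$. The quantity
\[
K(E):=\int_{\reg}|A|^2\,d\HH^{n-1}+\int_{\reg\cap\partial\Omega}\II(\nu,\nu)\,d\HH^{n-2}
\]
is finite (see Section \ref{S3}). Below, $\sigma_2$ is the constant \eqref{sigma2}, which depends only on $W$.

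\begin{theorem}\label{T2}
Let $n\ge2$, assume \eqref{H0}--\eqref{H2}, let $\partial\Omega$ be of class $C^\infty$, and let $W$ be of class $C^3$ near the wells. Then, for a.e.\ $m\in(a,b)$,
\[
\F^{(3)}(u_E)=C_m-c_*K(E)\qquad\text{if }u_E\in\mathcal U_1,
\]
and $\F^{(3)}=\infty$ otherwise. Here $H=H_E=\I'(v)$, $\Lambda=\Lambda_E$ and $\beta=\beta_E$ do not depend on $E$, and
\begin{align*}
C_m:={}&\sigma_2P_0\Lambda^2-\frac{\Lambda^3}6\Big(\frac{vW'''(a)}{\omega_a^3}+\frac{(1-v)W'''(b)}{\omega_b^3}\Big)\\
&+\beta\Lambda\Big(\sigma_1H-\frac\Lambda{2\omega_a}+\frac\Lambda{2\omega_b}\Big)+c_W\beta^2\I''(v).
\end{align*}
In particular, limits of minimizers of $\F_\e$ maximize $K$ among the isoperimetric sets of volume $v$.
\end{theorem}

\begin{remark}
For $W(s)=\frac12(1-s^2)^2$ one finds $\sigma_1=0$, $\sigma_2=-3\sqrt2/8$, and
\[
\F^{(3)}(u_E)=\sqrt2\Big(-\frac{\pi^2-6}9K(E)-\frac{H^2P_0}3-\frac{mH^3}{54}+\frac{H^2\I''(v)}{108}\Big).
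\]
Formal curvature expansions of the surface tension are familiar in physics; see \cite{BB}.
\end{remark}

Next suppose that $W$ is symmetric about $(a+b)/2$ and that
\begin{equation}\label{Hq}
\lim_{s\to a}\frac{W''(s)}{|s-a|^{q-1}}=\omega\in(0,\infty),\qquad 0<q<1 .
\end{equation}
Then $\F^{(2)}=0$ on $\mathcal U_1$. Leoni and Murray \cite{LM1} conjectured that a nonzero limit is obtained on dividing $\F_\e^{(1)}-\min\F^{(1)}$ by $\e^{1/q}$.

\begin{theorem}\label{T3}
Let $n\ge2$, assume \eqref{H0}--\eqref{H2} and \eqref{Hq}, let $W$ be symmetric, and let $\partial\Omega$ be of class $C^\infty$. Set $C_q:=\frac q{1+q}(q/\omega)^{1/q}$. For every $m\in(a,b)$ the functionals $\e^{-\min\{1/q,2\}}(\F^{(1)}_\e-\min\F^{(1)})$ $\Gamma$-converge to $\infty$ outside $\mathcal U_1$, and at $u_E\in\mathcal U_1$ to
\[
\begin{cases}
-C_q|\Lambda_E|^{1+1/q}&\text{if }q>1/2,\\
-C_q|\Lambda_E|^{3}+\sigma_2P_0\Lambda_E^2-c_*K(E)&\text{if }q=1/2,\\
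\sigma_2P_0\Lambda_E^2-c_*K(E)&\text{if }q<1/2.
\end{cases}
\]
\end{theorem}

Thus the conjectured scale is right for $q\ge1/2$ and wrong for $q<1/2$. For example, in a ball with $v=1/2$ the isoperimetric sets are half-balls \cite{BS}, so $\Lambda_E=0$ and $K(E)>0$. For $q<1/2$ the limit at scale $\e^{1/q}$ is then $-\infty$.

The last theorem shows that two of the hypotheses above cannot be dropped.

\begin{theorem}\label{T4}
Let $n=2$, $W(s)=\frac12(1-s^2)^2$ and $m=0$.
\begin{enumerate}
\item[(i)] There is a polygon $\Omega$ in which \eqref{F2} fails.
\item[(ii)] There is an analytic, strictly convex $\Omega$ for which $\inf\F^{(3)}_\e\to-\infty$.
\end{enumerate}
\end{theorem}

We do not know whether \eqref{F2} holds in every $C^1$ domain, and we give no third-order formula at the exceptional masses.

The lower bounds of \cite{DFL,LM1,LM2} rest on rearrangement, which retains only the volumes of the level sets and therefore does not detect $K(E)$. We use instead the exact identity \eqref{id}. It comes from the Modica--Mortola completion of the square, with a travelling wave (cf.\ \cite{FM}) in place of the standing wave. For Theorem \ref{T1} we combine it with the first-order expansion of the perimeter near $E$, which is a version of the key observation of \cite{LM2} (see also \cite{MR}). For Theorems \ref{T2} and \ref{T3} the main point is a Jensen type inequality for families of almost equidistant sets. Its proof regularizes the sets by penalization, in the spirit of \cite{CL,AFM}. The upper bounds use Gromov's observation \cite{Gro} that nearest points on an isoperimetric boundary are regular, together with an estimate near $\partial\Omega$.

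Section \ref{S2} contains the hypotheses and the known results that we use. Section \ref{S3} treats parallel sets, Section \ref{S4} the energy identity, and Section \ref{S5} the Jensen type inequality. The main theorems are proved in Section \ref{S6}.

\section{Preliminaries and Main Assumptions}\label{S2}

We always assume that
\begin{align}
&\Omega\text{ is open, bounded, connected and Lipschitz, with }|\Omega|=1,\label{H0}\\
&W\in C^1(\R;[0,\infty)),\quad \{W=0\}=\{a,b\},\quad \liminf_{|s|\to\infty}W(s)/|s|>0,\label{H1}\\
&W\text{ is $C^2$ in punctured neighborhoods of $a,b$, and $W''$ has limits }\omega_a,\omega_b\in(0,\infty].\label{H2}
\end{align}
These conditions are weaker than those of \cite{LM1,LM2}. Throughout, $E$ is an isoperimetric set of volume $v$, and $H,\Lambda,\beta,K$ refer to $E$. Convergence of sets is in $L^1$, and $C$ denotes constants independent of $\e$. We write $t^\pm$ for the positive and negative parts of $t$, and
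\[
D(G):=P(G)-P_0-H(|G|-v).
\]

\begin{lemma}\label{Lvol}
\begin{enumerate}
\item[(i)] If $G_j\to E$, $P(G_j)\to P_0$ and $h_j\to0$, then for large $j$ there are sets $G_j'\to E$ with $|G_j'|=|G_j|+h_j$ and $P(G_j')=P(G_j)+(H+o(1))h_j$.
\item[(ii)] $\I$ is locally semiconcave on $(0,1)$. For small $|h|$ and all isoperimetric $F$ with volume near $v$,
\begin{equation}\label{semi}
\I(|F|+h)\le \I(|F|)+H_Fh+Ch^2 .
\end{equation}
\item[(iii)] If $F_j\to E$ are isoperimetric, then $P(F_j)\to P_0$ and $H_{F_j}\to H$. Moreover, for any sets $G_j\to E$,
\[
P(G_j)\ge P(F_j)+H(|G_j|-|F_j|)-o(1)\big||G_j|-|F_j|\big| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X\in C_c^\infty(\Omega;\R^n)$ with $\int_E\operatorname{div}X=1$. If $G$ is close to $E$ and has bounded perimeter, the flow of $X$ changes its volume by any small prescribed $h$. It then changes the perimeter by $H_Gh+O(h^2)$, where
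\[
H_G:=\int_{\partial^*G}\operatorname{div}_{\partial^*G}X\,d\HH^{n-1}\Big/\int_G\operatorname{div}X\,dx .
\]
For isoperimetric $G$ this number is the mean curvature. By Reshetnyak's continuity theorem, $H_{G_j}\to H$ under the hypotheses of (i), which proves (i).

It follows that $\I$ is upper semicontinuous. It is lower semicontinuous by $BV$ compactness. So the isoperimetric sets with volume in a compact subinterval of $(0,1)$ form a compact family, and finitely many fields $X$ give \eqref{semi}. This yields (ii) (cf.\ \cite{BP}) and the first part of (iii).

The inequality in (iii) is trivial along subsequences with $\lim P(G_j)>P_0$. Along those with $P(G_j)\to P_0$, apply (i) with $h_j=|F_j|-|G_j|$ and use $P(G_j')\ge P(F_j)$.
\end{proof}

Since $\I$ is bounded and locally Lipschitz, there is $L_0$ such that
\begin{equation}\label{lip}
P(G)\ge P(F)-L_0\big||G|-|F|\big|
\end{equation}
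for all $G$ and all isoperimetric $F$ with volume near $v$. Call $F$ an \emph{$L$-minimizer} if $P(F)\le P(G)+L|F\sd G|$ for all $G\subset\Omega$. Write $\Sigma_F:=\overline{\Omega\cap\partial^*F}$ and $\Sigma:=\Sigma_E$. Integrals over these sets are taken with respect to $\HH^{n-1}$. We use the following standard facts \cite{Giu,GMT,Gru,Ma,DM}.

\begin{enumerate}
\item[(R1)] Let $\partial\Omega$ be $C^1$, let $F$ be an $L$-minimizer and let $y\in\Sigma_F$. For $r\le r_0$, both $F$ and $\Omega\setminus F$ have measure at least $r^n/C$ in $B_r(y)$, and $\HH^{n-1}(\Sigma_F\cap B_r(y))\le Cr^{n-1}$. The constants depend only on $L$ and $\Omega$. Blow-ups of $F$ at $y$ subconverge, together with their interfaces, to a perimeter minimizer in $\R^n$, or, if $y\in\partial\Omega$, to a minimizer of the relative perimeter in the tangent half-space. The even reflection of the latter minimizes perimeter in $\R^n$.
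\item[(R2)] A nontrivial perimeter minimizer in $\R^n$ whose boundary misses an open half-space is a half-space. The interface of an isoperimetric set is smooth near every point of $\Omega$ at which a blow-up is a half-space.
\item[(R3)] Let $\partial\Omega$ be smooth. Outside a compact set of dimension at most $n-8$, empty if $n\le7$, $\Sigma$ is a smooth hypersurface with boundary, denoted $\reg$. It meets $\partial\Omega$ orthogonally. If $L$-minimizers $F_j$ converge to $E$, then $\Sigma_{F_j}\to\Sigma$ in the Hausdorff distance, and as graphs in $C^1$, up to $\partial\Omega$, near compact subsets of $\reg$. The latter convergence is smooth if the $F_j$ are isoperimetric.
\item[(R4)] Let $\partial\Omega$ be smooth. Consider a deformation preserving $\overline\Omega$, with normal velocity $\varphi\in C_c^1(\reg)$, which need not vanish on $\partial\Omega$. The second variation of $P-H|\cdot|$ at $E$ is $Q(\varphi,\varphi)$, where \cite{RV,SZ}
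\[
Q(w,\varphi):=\int_{\reg}\big(\nabla w\cdot\nabla\varphi-|A|^2w\varphi\big)-\int_{\reg\cap\partial\Omega}\II(\nu,\nu)w\varphi\,d\HH^{n-2}.
\]
Moreover, $Q(\varphi,\varphi)\ge0$ if $\int_\Sigma\varphi=0$.
\end{enumerate}
For smooth $\partial\Omega$, the singular set is $\HH^{n-3}$-null or empty. By (R1) and the usual covering construction (see \cite{SZ}) there are cutoffs $\xi_i\in C^\infty(\R^n;[0,1])$, vanishing near it, such that
\begin{equation}\label{cut}
\xi_i\to1\text{ pointwise on }\reg,\qquad \int_\Sigma|\nabla\xi_i|^2\to0 .
\end{equation}
Here $\nabla\xi_i$ is the full gradient.

\section{Parallel Sets of an Isoperimetric Set}\label{S3}

In this section $\partial\Omega$ is of class $C^{1,\alpha}$ and $F$ is isoperimetric with volume near $v$. Constants are uniform in $F$. Let $d_F$ be the Euclidean distance to $\Sigma_F$, taken negative in $F$, and let $\pi(x)\in\Sigma_F$ be a Borel choice of nearest point. Set
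\[
F^r:=\{x\in\Omega:d_F(x)<r\},\qquad S_r:=\{x\in\Omega:|d_F(x)|<r,\ \pi(x)\in\partial\Omega\}.
\]

\begin{lemma}\label{Lbd}
We have $\HH^{n-2}(\Sigma_F\cap\partial\Omega)\le C$, and $|S_r|\le Cr^{2+\alpha}$ for small $r>0$. If $\alpha=1$ and $0\le\zeta\in C^1(\R^n)$ has bounded gradient, then
\begin{equation}\label{Sr}
\int_{S_r}\zeta\circ\pi\,dx\le Cr^3\Big(\int_{\Sigma_F}(\zeta+|\nabla\zeta|)+r\|\nabla\zeta\|_\infty\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho\in C^1(\overline\Omega)\cap C^2(\Omega)$ be a regularized distance \cite{Li}. It is comparable to $\operatorname{dist}(\cdot,\partial\Omega)$, its gradient does not vanish on $\partial\Omega$, and $|\nabla^2\rho|\le C\rho^{\alpha-1}$. Denote the tangential gradient on $\Sigma_F$ by $\nabla^\tau$.

\textbf{Step 1:} We claim that there is $\theta>0$ such that
\begin{equation}\label{tilt}
\int_{\Sigma_F\cap B_r(y)}|\nabla^\tau\rho|^2\ge\theta r^{n-1}\qquad\text{if }y\in\Sigma_F,\ \rho(y)\le\theta r,\ r\le\theta .
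\end{equation}
Otherwise, rescale a sequence of counterexamples with $\theta\to0$. By (R1) we obtain in the limit a set $G$ of finite perimeter in a half-ball, such that $G$ and its complement have positive lower density at the center. The derivatives of $\one_G$ parallel to the flat face vanish. So $\one_G$ is a $BV$ function of one variable, and it is constant near the center. This is a contradiction.

\textbf{Step 2:} Test the first variation of $F$ with $\zeta\psi(\rho)\nabla\rho$, where $\psi$ is nondecreasing, vanishes near $0$, and approximates $\min\{\rho/r,1\}$ from below. This gives
\begin{equation}\label{fv}
\frac1r\int_{\Sigma_F\cap\{\rho<r\}}\zeta|\nabla^\tau\rho|^2\le C\int_{\Sigma_F}\big(\zeta\min\{\rho/r,1\}\rho^{\alpha-1}+|\nabla\zeta|\big).
\end{equation}
Let $k(r):=r^{-1}\HH^{n-1}(\Sigma_F\cap\{\rho<r\})$. Take a maximal disjoint family of balls $B_r(y)$ centered on $\Sigma_F\cap\{\rho\le\theta r\}$. Then (R1), \eqref{tilt} and \eqref{fv} yield
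\[
k(\theta r)\le C\int_{\Sigma_F}\min\{\rho/r,1\}\rho^{\alpha-1}.
\]
If $k(r)\le Cr^{-\gamma}$ with $0\le\gamma\le1$, a dyadic decomposition of the right-hand side gives $k(r)\le C(1+r^{\alpha/2-\gamma})$. Starting from $\gamma=1$, after finitely many steps we find that $k$ is bounded. Hence $\int_{\Sigma_F}\rho^{\alpha-1}\le C$.

Now let $\{B_r(y_i)\}$ be a maximal disjoint family centered on $\Sigma_F\cap\partial\Omega$. By \eqref{tilt} and \eqref{fv} it has at most $Cr^{2-n}$ members, which proves the first assertion. If $\alpha=1$, then applying \eqref{fv} to $\zeta+3r\|\nabla\zeta\|_\infty$ gives
\begin{equation}\label{count}
\sum_i\sup_{B_{2r}(y_i)}\zeta\le Cr^{2-n}\Big(\int_{\Sigma_F}(\zeta+|\nabla\zeta|)+r\|\nabla\zeta\|_\infty\Big).
\end{equation}

\textbf{Step 3:} Let $x\in S_r$, $y:=\pi(x)$ and $e:=x-y$, and let $\nu_\Omega$ be the outer normal of $\Omega$. We claim that $e\cdot\nu_\Omega(y)\ge0$. Suppose not, and let $G$ be the even reflection of a blow-up of $F$ at $y$. Since $B_{|e|}(x)$ misses $\Sigma_F$, the boundary of $G$ misses $\{\zeta':\zeta'\cdot e>0\}$ within the closed tangent half-space. Reflecting a point from outside into that half-space increases its product with $e$. So $\partial G$ misses all of $\{\zeta':\zeta'\cdot e>0\}$. By (R2), $G$ is a half-space with normal parallel to $e$. As $G$ is even, $e\cdot\nu_\Omega(y)=0$, a contradiction.

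By the claim, $\operatorname{dist}(x,\partial\Omega)\le Cr^{1+\alpha}$. So the points of $S_r$ with $\pi(x)\in B_{2r}(y_i)$ have measure at most $Cr^{n+\alpha}$. Summing over $i$ and using Step 2 completes the proof.
\end{proof}

Let $\partial\Omega$ be smooth, and fix $\psi\in C_c^\infty(\reg\cap\Omega)$ with $\int_\Sigma\psi=1$. Insert $\varphi=\xi_i-\psi\int_\Sigma\xi_i$ in (R4). Lemma \ref{Lbd}, \eqref{cut} and Fatou's lemma give $\int_{\reg}|A|^2<\infty$. Thus $K$ is finite. Furthermore, for fixed $N\ge1$,
\begin{equation}\label{QK}
Q(1,\xi_i^N)\to-K,\qquad Q(\xi_i^N,\xi_i^N)\to-K .
\end{equation}

Define $\Theta_F(r):=P(F^r)-P(F)-H_F(|F^r|-|F|)$.

\begin{proposition}\label{Ppar}
Let $F_\e\to E$ be isoperimetric. For small $\e$, all $r\in\R$ and any fixed $\gamma>0$,
\begin{equation}\label{par1}
|F_\e^r|=|F_\e|+rP(F_\e)+O(r^2),\qquad \int_\R\Theta_{F_\e}(\e t)^+e^{-\gamma|t|}\,dt=O(\e^{1+\alpha}).
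\end{equation}
If $\partial\Omega$ is smooth, then
\begin{equation}\label{par2}
\int_\R\big(\Theta_{F_\e}(\e t)+\tfrac12K\e^2t^2\big)^+e^{-\gamma|t|}\,dt=o(\e^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $F=F_\e$. In this proof $o(\cdot)$ refers to $(\e,r)\to(0,0)$.

\textbf{Step 1:} By the coarea formula, $\eta(r):=\HH^{n-1}(\Omega\cap\{d_F=r\})$ equals $P(F^r)$ for a.e.\ $r$, and $|F^r|-|F|=\int_0^r\eta$. Let $d_F(x)=r$ be small and suppose that $y=\pi(x)\in\Omega$. By (R2), $y$ is a regular point. Since $\Omega\cap B_{|r|}(x)$ is connected, $x=y+r\nu(y)$, and the principal curvatures at $y$ satisfy $1+r\kappa_i\ge0$. The Jacobian of $y\mapsto y+r\nu(y)$ is $\prod_i(1+r\kappa_i)\le e^{H_Fr}$. By the area formula and Lemma \ref{Lbd},
\[
\eta(r)\le P(F)e^{H_Fr}+\eta_1(r),\qquad \eta_1\ge0,\qquad \int_{-|r|}^{|r|}\eta_1\le C|r|^{2+\alpha}.
\]
In particular $|F^r\sd F|\le C|r|$, so Lemma \ref{Lvol}(iii) gives $\Theta_F(r)\ge-o(|r|)$. Integrating these two bounds gives first $\int_0^r\eta=rP(F)+O(r^2)$, and then $\int_0^r\eta=P(F)(r+H_Fr^2/2)+o(r^2)$. Consequently, for a.e.\ $r$,
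\begin{equation}\label{Theta}
\Theta_F(r)=\eta(r)-P(F)e^{H_Fr}+o(r^2).
\end{equation}
Thus $\int_{-r}^r\Theta_F^+\le Cr^{2+\alpha}$ for small $r>0$. The same bound holds for larger $r$ because $\int_\R\eta=1$. Writing $e^{-\gamma|t|}=\int_{|t|}^\infty\gamma e^{-\gamma s}\,ds$ gives \eqref{par1}.

\textbf{Step 2:} Let $\partial\Omega$ be smooth and fix a cutoff $\xi=\xi_i$. Split $\eta(r)$ by means of the weights $\xi\circ\pi$ and $1-\xi\circ\pi$. By Step 1 and \eqref{Sr}, the second part is at most $e^{H_Fr}\int_{\Sigma_F}(1-\xi)+\eta_2(r)$, where $\eta_2\ge0$ and
\[
\int_{-r}^r\eta_2\le Cr^3\int_\Sigma(1-\xi+|\nabla\xi|)+o(r^3),
\]
with $C$ independent of $\xi$.

Near $\operatorname{supp}\xi$ the surfaces $\Sigma_F$ converge smoothly, by (R3). There $\prod_i(1+r\kappa_i)=e^{H_Fr}-\frac12|A|^2r^2+O(|r|^3)$. Let $\delta_\Omega$ be the signed distance to $\partial\Omega$, positive outside $\Omega$, and let $y_0\in\Sigma_F\cap\partial\Omega$. If $y$ is at distance $s$ from $y_0$ along the inner conormal geodesic, then orthogonality gives
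\[
\delta_\Omega(y+r\nu(y))=-s+\tfrac12r^2\II(\nu,\nu)+O(s^2+s|r|+|r|^3).
\]
So a strip of width $\frac12r^2\II(\nu,\nu)^++O(|r|^3)$ is mapped outside $\Omega$. The points of $\{d_F=r\}$ with nearest point $y_0$ have the form
\[
x=y_0+r\cos\phi\,\nu+|r|\sin\phi\,\nu_\Omega,\qquad 0\le\phi\le\pi/2 ,
\]
and $\delta_\Omega(x)=|r|\sin\phi+\frac12r^2\cos^2\phi\,\II(\nu,\nu)+O(|r|^3)$. Those in $\Omega$ therefore add a strip of width at most $\frac12r^2\II(\nu,\nu)^-+O(|r|^3)$. Hence the first part of $\eta(r)$ is at most
\[
e^{H_Fr}\int_{\Sigma_F}\xi+\tfrac12r^2Q(1,\xi)+o(r^2).
\]
Combine the two parts with \eqref{Theta} and let $i\to\infty$, using \eqref{cut} and \eqref{QK}. We obtain $\int_{-r}^r(\Theta_F(t)+\frac12Kt^2)^+dt=o(r^3)$. This integral is at most $Cr^3$ for all $r>0$, so \eqref{par2} follows by dominated convergence.
\end{proof}

\section{A 1D Calibration}\label{S4}

\subsection{Travelling Wave Profiles}

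For small $|\ell|$ let $a_\ell$ and $b_\ell$ be the zeros of $W'+\ell$ near $a$ and $b$. Set $\gamma_a(\ell):=W(a_\ell)+\ell(a_\ell-a)$. Then $\gamma_a'(\ell)=a_\ell-a=-\ell/\omega_a+o(\ell)$, and so $\gamma_a=-\ell^2/(2\omega_a)+o(\ell^2)$. Define $\gamma_b$ in the same way, and put
\[
\Delta_\ell:=\ell(b-a)+\gamma_b-\gamma_a,\qquad c:=\frac{a+b}2 .
\]
For $s<c$ let $W_\ell(s):=W(s)+\ell(s-a)-\gamma_a$ and $\delta_\ell(s):=|s-a_\ell|$. For $s\ge c$ use the same definitions with $b$ in place of $a$. By \eqref{H1} and \eqref{H2},
\begin{equation}\label{coerc}
\min\{\delta_\ell,\delta_\ell^2\}\le CW_\ell\ \text{ on }\R,\qquad W_\ell\le C\delta_\ell\ \text{ on }[a_\ell,b_\ell].
\end{equation}

\begin{lemma}\label{Lg}
For small $|\ell|$ there is a continuous function $g_\ell\ge0$, vanishing outside $(a_\ell,b_\ell)$, with the following properties. Set $\sigma(\ell):=2\int_\R g_\ell$ and $M_\ell(s):=\frac2{\sigma(\ell)}\int_{-\infty}^sg_\ell$. Then on $[a_\ell,b_\ell]$,
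\begin{gather}
g_\ell^2=W+\ell(s-a)-\gamma_a-\Delta_\ell M_\ell,\label{geq}\\
\tfrac12W_\ell\le g_\ell^2\le2W_\ell,\qquad |M_\ell-\one_{[c,\infty)}|\le Cg_\ell^2.\label{gbd}
\end{gather}
The map $\ell\mapsto g_\ell$ is continuous in the uniform norm, $g_0=W^{1/2}\one_{[a,b]}$, and $\|g_\ell-g_0\|_\infty\le C|\ell|$.
\end{lemma}

\begin{proof}
Equation \eqref{geq} says that $y=g_\ell^2$ is a fixed point of
\[
y\mapsto W_\ell-\Delta_\ell\big(M[y]-\one_{[c,\infty)}\big),\qquad M[y](s):=\int_{a_\ell}^sy^{1/2}\Big/\int_{a_\ell}^{b_\ell}y^{1/2}.
\]
Consider the Borel functions on $(a_\ell,b_\ell)$ with $\frac12\le y/W_\ell\le2$, with the distance $\sup|y-\tilde y|/W_\ell$. Since $W_\ell$ increases to the right of $a_\ell$ on an interval of fixed length, \eqref{coerc} gives $\int_{a_\ell}^sW_\ell^{1/2}\le CW_\ell(s)$ for $a_\ell<s<c$. The same holds at $b_\ell$. Hence $|M[y]-\one_{[c,\infty)}|\le CW_\ell$, and the map is a contraction of this space with constant $C|\ell|$. This proves \eqref{geq} and \eqref{gbd}. Continuity in $\ell$ follows from uniqueness and the equicontinuity of $g_\ell^2$.

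For $\max\{a,a_\ell\}<s<c$ we have
\[
|g_\ell^2-W|\le C|\ell|\big(|s-a|+|s-a_\ell|+g_\ell^2\big)\le C|\ell|(g_\ell+g_0).
\]
Between $a$ and $a_\ell$ both $W$ and $W_\ell$ are at most $|\ell||a_\ell-a|\le C\ell^2$. The same estimates hold near $b$, and the last assertion follows.
\end{proof}

Let $t_\ell$ be the primitive of $1/g_\ell$ on $(a_\ell,b_\ell)$ with $\int t_\ell\,dM_\ell=0$. Let $z_\ell$ be its inverse, extended by constants, so that $z_\ell'=g_\ell(z_\ell)$ and $z_0=z$. The image of $dM_\ell$ under $t_\ell$ is $d\mu_\ell:=2(z_\ell')^2dt/\sigma(\ell)$.

By \eqref{gbd}, $M_\ell(z_\ell)'\ge\min\{M_\ell,1-M_\ell\}(z_\ell)/C$. Also $\delta_\ell^2\le C\min\{M_\ell,1-M_\ell\}$ on $[a_\ell,b_\ell]$. Together with \eqref{coerc} this gives
\begin{equation}\label{decay}
\delta_\ell(z_\ell(t))+z_\ell'(t)\le Ce^{-|t|/C}.
\end{equation}
(Apply the argument first to the profile that equals $c$ at $t=0$. It shows that the normalizing translation exists and is bounded.) Consequently, as $\ell\to0$, we have $z_\ell\to z$, $z_\ell'\to z'$ and $\int t^2d\mu_\ell\to c_*/c_W$.

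On $(a,b)$ define $f_1:=s-a-(b-a)M_0$ and the bounded functions
\[
p:=\frac{f_1}{2W^{1/2}},\qquad M_1:=\frac1{\sigma_0}\Big(2\int_a^sp-\sigma_1M_0\Big),\qquad f_2:=\frac{1-M_0}{2\omega_a}+\frac{M_0}{2\omega_b}-(b-a)M_1 .
\]

\begin{lemma}\label{Lsig}
We have $\sigma(\ell)=\sigma_0+\sigma_1\ell+o(\ell)$. Under the hypotheses on $W$ of Theorem \ref{T2} or Theorem \ref{T3}, $\sigma(\ell)=\sigma_0+\sigma_1\ell+\sigma_2\ell^2+o(\ell^2)$, where
\begin{equation}\label{sigma2}
\sigma_2:=\int_a^b\frac{f_2-p^2}{W^{1/2}}\,ds+\frac{\omega_a^{-3/2}+\omega_b^{-3/2}}{\sqrt2}.
\end{equation}
\end{lemma}

\begin{proof}
The quotients $p_\ell:=(g_\ell-g_0)/\ell$ are bounded, and by \eqref{geq} they converge to $p$ on $(a,b)$. Hence $\sigma'(0)=2\int_a^bp=\int_\R f_1(z)\,dt$. This equals $\sigma_1$, because $\int_\R(M_0(z)-\one_{\{t>0\}})\,dt=-\int t\,d\mu_0=0$. Also $(M_\ell-M_0)/\ell\to M_1$ uniformly. So on $(a,b)\cap(a_\ell,b_\ell)$ we have $g_\ell^2=W+\ell f_1+\ell^2f_{2,\ell}$ with $f_{2,\ell}\to f_2$ uniformly. Therefore
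\[
\frac{p_\ell-p}\ell=\frac{f_{2,\ell}-p_\ell^2}{2W^{1/2}}=\frac{f_{2,\ell}-p^2}{2W^{1/2}+\ell(p_\ell+p)} .
\]
Under \eqref{Hq}, $W^{-1/2}$ is integrable and $|a_\ell-a|+|b_\ell-b|=o(\ell)$. The first expression and dominated convergence give the result.

Now let $W$ be $C^3$ near the wells. Put $x:=s-a$ and fix a large $R$. For small $x\ge R|\ell|$, both $f_{2,\ell}$ and $p^2$ equal $1/(2\omega_a)+O(x)$. So the second expression is bounded, and dominated convergence applies in this region. For $|x|\le R|\ell|$,
\[
g_\ell-g_0-\ell p\one_{\{x>0\}}=\sqrt{\omega_a/2}\,\big[(x+\ell/\omega_a)^+-(x+\ell/\omega_a)\one_{\{x>0\}}\big]+o(\ell).
\]
For either sign of $\ell$, twice the integral of this function is $\ell^2\omega_a^{-3/2}/\sqrt2+o(\ell^2)$. The well $b$ is treated in the same way.
\end{proof}

\subsection{The Energy Identity}

From now on $\ell=\e\lambda$, with $\lambda$ in a bounded set. Given $u$ with $\F_\e(u)<\infty$, define $E_s:=\{u<s\}$ and
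\begin{gather*}
\varrho:=\e^{-1}\big[(\e|\nabla u|-g_\ell(u))^2+W_\ell(u)\one_{\{u\notin[a_\ell,b_\ell]\}}\big],\qquad \bar v_\e(\lambda):=\int|E_s|\,dM_\ell(s),\\
e_\e(\lambda):=\sigma(\ell)P_0+\frac{v\gamma_a(\ell)+(1-v)\gamma_b(\ell)}\e,\qquad \hat H_\e(\lambda):=\frac{\Delta_\ell}{\e\sigma(\ell)} .
\end{gather*}
By \eqref{geq}, for all $s\in\R$,
\[
W(s)=g_\ell^2+W_\ell\one_{\R\setminus[a_\ell,b_\ell]}+\Delta_\ell M_\ell-\ell(s-a)+\gamma_a .
\]
Moreover $\int_\Omega M_\ell(u)=1-\bar v_\e(\lambda)$ and $\int_\Omega(u-a)=(1-v)(b-a)$. By the coarea formula, $2\int_\Omega g_\ell(u)|\nabla u|=\sigma(\ell)\int P(E_s)\,dM_\ell$. Completing the square, we obtain
\begin{equation}\label{id}
\F^{(1)}_\e(u)=e_\e(\lambda)+\int_\Omega\varrho\,dx+\sigma(\ell)\int D(E_s)\,dM_\ell+\sigma(\ell)\big(H-\hat H_\e(\lambda)\big)\big(\bar v_\e(\lambda)-v\big).
\end{equation}
The functions $\bar v_\e$ and $\hat H_\e$ are continuous. By Lemma \ref{Lsig}, locally uniformly in $\lambda$,
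\begin{equation}\label{eexp}
e_\e(\lambda)=\sigma_0P_0+\e\big(\sigma_1P_0\lambda-\tfrac12\chi\lambda^2\big)+o(\e),\qquad \hat H_\e(\lambda)\to\frac{(b-a)\lambda}{\sigma_0}.
\end{equation}
In particular there are $\lambda_\e^*\to\Lambda$ with $\hat H_\e(\lambda^*_\e)=H$. Let $\Gamma_2$ denote the right-hand side of \eqref{F2}, and set
\[
\E_\e(\lambda):=\int_\Omega\varrho\,dx+\sigma(\ell)\int D(E_s)^+\,dM_\ell\ge0 .
\]

\begin{proposition}\label{Plow}
Let $u_\e\to u_E$ in $L^1(\Omega)$, with $\F^{(2)}_\e(u_\e)\le C$. Then $\liminf\F^{(2)}_\e(u_\e)\ge\Gamma_2$, and $\int D(E_s)^-dM_\ell=o(\e)$ locally uniformly in $\lambda$. If $\F^{(2)}_\e(u_\e)\to\Gamma_2$, then, locally uniformly in $\lambda$,
\begin{equation}\label{opt}
\bar v_\e(\lambda)=v+\e\beta+o(\e),\qquad \E_\e(\lambda)=\tfrac12\e\chi(\lambda-\Lambda)^2+o(\e).
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_\e$ and $N_\e(\lambda):=\int_{a_\ell}^{b_\ell}\big||E_s|-v\big|\,ds$.

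\textbf{Step 1:} We claim that
\[
\delta_\ell(u)\le\e+C\varrho+C\e|\nabla u|\one_{\{a_\ell+\e<u<b_\ell-\e\}}\qquad\text{a.e.\ in }\Omega .
\]
Suppose that $\delta_\ell(u)>\e$. If $u\notin[a_\ell,b_\ell]$ or $\e|\nabla u|\le g_\ell(u)/2$, then $\e\varrho\ge W_\ell(u)/8\ge\e\delta_\ell(u)/C$. Otherwise $\delta_\ell(u)\le Cg_\ell(u)\le C\e|\nabla u|$. This proves the claim.

We have $P(E_s)\le C+D(E_s)^+$, and $g_\ell\ge\e/C$ on $(a_\ell+\e,b_\ell-\e)$. So the coarea formula gives $\int_\Omega\delta_\ell(u)\le C(\e+\E_\e(\lambda))$. The mass constraint implies
\[
(b-a)\big||E_c|-v\big|\le\int_\Omega\delta_\ell(u)+C\e ,
\]
while $\int_{a_\ell}^{b_\ell}|E_s\sd E_c|\,ds\le\int_\Omega\delta_\ell(u)$. Therefore $N_\e(\lambda)\le C(\e+\E_\e(\lambda))$.

\textbf{Step 2:} By \eqref{lip}, $D(E_s)^-\le C\big||E_s|-v\big|$ for all $s$. On compact subsets of $(a,b)$ we have $E_s\to E$ uniformly, so there Lemma \ref{Lvol}(iii) allows us to replace $C$ by $o(1)$. Since $g_\ell$ is uniformly small near the wells, $\int D(E_s)^-dM_\ell=o(1)N_\e(\lambda)$. Also $|\bar v_\e(\lambda)-v|\le CN_\e(\lambda)$.

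With $\lambda=\Lambda$, \eqref{id} now reads
\[
\F^{(1)}_\e(u)=e_\e(\Lambda)+\E_\e(\Lambda)+o\big(\e+\E_\e(\Lambda)\big).
\]
Hence $\E_\e(\Lambda)=O(\e)$ and $N_\e(\Lambda)=O(\e)$. It follows that $N_\e(\lambda)=O(\e)$ for all bounded $\lambda$, and so $\int D(E_s)^-dM_\ell=o(\e)$.

\textbf{Step 3:} Since $\|g_\ell-g_0\|_\infty\le C\e$, we have $\bar v_\e(\lambda)=v+\e y_\e+O(\e^2)$, where $y_\e:=(\bar v_\e(0)-v)/\e$ is bounded. By \eqref{id} and \eqref{eexp},
\[
\F^{(2)}_\e(u_\e)=\Gamma_2+(b-a)(\Lambda-\lambda)(y_\e-\beta)-\tfrac12\chi(\lambda-\Lambda)^2+\frac{\E_\e(\lambda)}\e+o(1).
\]
The choice $\lambda=\Lambda$ gives the lower bound. If $\F^{(2)}_\e(u_\e)\to\Gamma_2$, the choices $\lambda=\Lambda\pm\theta$ give $(b-a)\limsup|y_\e-\beta|\le\chi\theta/2$ for every $\theta>0$. So $y_\e\to\beta$, and \eqref{opt} follows.
\end{proof}

\section{A Jensen Type Inequality for the Perimeter}\label{S5}

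The following proposition compares the mean perimeter of the level sets with the perimeter of a single set having their mean volume. It requires no nondegeneracy of $E$.

\begin{proposition}\label{PJ}
Let $\partial\Omega$ be smooth and let $u_\e\to u_E$ with $\F_\e^{(2)}(u_\e)\le C$. Let $\lambda_\e$ be bounded, with $\E_\e(\lambda_\e)=o(\e)$, and put $\ell=\e\lambda_\e$. Then there are sets $G_\e\to E$ with $|G_\e|=\bar v_\e(\lambda_\e)$ and
\[
\int P(E_s)\,dM_\ell\ge P(G_\e)-\frac{c_*}{\sigma_0}K\e^2-o(\e^2).
\]
\end{proposition}

\begin{proof}
Write $u=u_\e$, $g=g_\ell$, $M=M_\ell$ and $\E=\E_\e(\lambda_\e)$.

\textbf{Step 1:} We show that the level sets are almost equidistant. Precisely, for every $\varphi\in C(\overline\Omega)$,
\begin{equation}\label{equi}
\int\Big|\int_\Omega(\one_{E_s}-\one_{E_c})\varphi\,dx-\e\big(t_\ell(s)-t_\ell(c)\big)\int_\Sigma\varphi\Big|^2dM(s)=o(\e^2).
\end{equation}
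Integrate the inequality $1\le2x+(1-x)^2$, with $x=\e|\nabla u|/g(u)$, over $E_s\sd E_c$. For $s\in(a_\ell,b_\ell)$ this gives
\begin{gather*}
|E_s\sd E_c|\le C\e|t_\ell(s)-t_\ell(c)|+\e T(s),\\
T(s):=2\Big|\int_c^s\frac{D(E_r)^+}{g(r)}\,dr\Big|+\int_{E_s\sd E_c}\frac{\varrho}{g(u)^2}\,dx .
\end{gather*}
By Fubini's theorem and the last bound in \eqref{gbd}, $\int T\,dM\le C\E=o(\e)$. Since $|E_s\sd E_c|\le1$, we get
\begin{equation}\label{UI}
\e^{-2}|E_s\sd E_c|^2\le C(1+t_\ell(s)^2)+2T(s)/\e .
\end{equation}
By \eqref{decay}, the right-hand side is uniformly integrable with respect to $dM$. So it suffices to prove that the expression inside the modulus in \eqref{equi} is $o(\e)$ uniformly on compact subsets of $(a,b)$.

On such a set $T\to0$ uniformly, because $T$ is monotone on each side of $c$. Thus $|E_s\sd E_c|\le C\e$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\int_\Omega(\one_{E_s}-\one_{E_c})\varphi\,dx=\e\int_c^s\frac1{g(r)}\int_{\partial^*E_r\cap\Omega}\varphi\,d\HH^{n-1}dr+O\big(\e^{1/2}(\e\E)^{1/2}\big).
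\]
By Proposition \ref{Plow} and the hypothesis on $\E$, $\int|D(E_r)|\,dM\to0$. So $P(E_r)\to P_0$ in $L^1_{\rm loc}(a,b)$. As $E_r\to E$, the inner integral converges to $\int_\Sigma\varphi$ in $L^1_{\rm loc}(a,b)$. This proves \eqref{equi}.

By \eqref{UI} and uniform integrability, the levels with $|E_s\sd E_c|>\theta$ have $dM$-measure $o(\e^2)$ for each fixed $\theta>0$. Hence there are intervals $J_\e$, whose complements have $dM$-measure $o(\e^2)$, on which $E_s\to E$ uniformly. Let $\av\cdot$ denote the $dM$-average over $J_\e$, and set $t:=t_\ell(s)-\av{t_\ell}$. Then
\[
\av{t^2}\to\frac{c_*}{c_W},\qquad \av{|E_s|}=\bar v_\e(\lambda_\e)+o(\e^2),\qquad \av{P(E_s)}\le\int P(E_s)\,dM+o(\e^2).
\]

\textbf{Step 2:} We regularize the level sets. Fix $L:=L_0+|H|+2$. For $s\in J_\e$ let $F_s$ be the largest minimizer of
\[
F\mapsto P(F)+L|F\sd E_s| .
\]
Largest minimizers exist and increase with $s$. Indeed (cf.\ \cite{CE}), the perimeter is submodular, and for $s\le s'$,
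\[
|(F\cap F')\sd E_s|+|(F\cup F')\sd E_{s'}|\le|F\sd E_s|+|F'\sd E_{s'}| .
\]
Each $F_s$ is an $L$-minimizer. Comparison with $E$ and \eqref{lip} give $(L-L_0)|F_s\sd E|\le2L|E_s\sd E|$. So $F_s\to E$ and $P(F_s)\to P_0$ uniformly in $s$. Comparison with $E_s$ gives
\begin{equation}\label{gain}
\av{P(E_s)}\ge\av{P(F_s)}+L\dd,\qquad \dd:=\av{|F_s\sd E_s|}.
\end{equation}
Note that $\av{|F_s\sd E_s|^2}=o(\dd)$. Put $\bar f:=\av{\one_{F_s}}$. Subtracting averages in \eqref{equi} and using \eqref{UI}, we obtain
\begin{equation}\label{equi2}
\Big\langle\Big|\int_\Omega(\one_{F_s}-\bar f)\varphi-\e t\int_\Sigma\varphi\Big|^2\Big\rangle=o(\e^2+\dd),\qquad \av{\|\one_{F_s}-\bar f\|_{L^1}^2}\le C(\e^2+\dd).
\end{equation}

\textbf{Step 3:} We construct competitors. Fix a cutoff $\xi=\xi_i$, and put $N:=2n+2$ and $\zeta:=\xi^{2N}$. Constants may depend on $\xi$ until Step 6. Let $S$ be a relatively open, relatively compact subset of $\reg$ containing $\Sigma\cap\operatorname{supp}\xi$.

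Extend $\nu|_S$ to a smooth field tangent to $\partial\Omega$. Its flow gives coordinates $(y,r)\in S\times(-r_0,r_0)$ on a relatively open subset of $\overline\Omega$. Reparametrize $r$ so that the volume element is $d\HH^{n-1}(y)\,dr$. By (R3), in these coordinates $F_s=\{r<h_s(y)\}$, with $\sup_s\|h_s\|_{C^1}\to0$. The functions $h_s$ are monotone, hence measurable, in $s$.

The area of a graph is $\int_S\Phi(y,h,\nabla h)$, with $\Phi$ smooth and $\Phi(y,0,p')=(1+|p'|^2)^{1/2}$. Its second differential at $h=0$ has the form
\[
B(w,\varphi)=\int_S\nabla w\cdot\nabla\varphi+\mathbf b\cdot\nabla(w\varphi)+\mathbf c\,w\varphi ,
\]
with smooth bounded coefficients. The volume is linear in $h$. So (R4) and polarization give $B(w,\varphi)=Q(w,\varphi)$ whenever $\varphi$ has compact support in $S$.

Set $w_s:=h_s-\av{h_s}$ and $\varphi_s:=\zeta(w_s+c_s)$, where the constant $c_s$ is fixed by $\int_S\varphi_s=|F_s|-\av{|F_s|}$. Then $\av{\varphi_s}=0$ and $\sup_s\|\varphi_s\|_{C^1}\to0$. Let $G_s$ be obtained from $F_s$ on replacing $h_s$ by $h_s-\varphi_s$. \emph{All the sets $G_s$ have volume $\av{|F_s|}$.}

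Expand the areas of both graphs about $\av{h_s}$. The linear term in their difference has average zero, because $\av{\varphi_s}=0$. Writing $|w|_1:=|w|+|\nabla w|$, we find
\begin{equation}\label{taylor}
\av{P(F_s)-P(G_s)}=\big\langle B(w_s,\varphi_s)-\tfrac12B(\varphi_s,\varphi_s)\big\rangle+o(1)\Big\langle\int_S(|w_s|_1+|\varphi_s|_1)|\varphi_s|_1\Big\rangle .
\end{equation}

\textbf{Step 4:} Let $k:=P_0/\int_\Sigma\zeta$, and decompose
\[
w_s=\e t+\tilde w,\qquad c_s=\e t(k-1)+\tilde c,\qquad \varphi_s=\e tk\zeta+\tilde\varphi,\qquad \tilde\varphi=\zeta(\tilde w+\tilde c).
\]
Define $Y:=\|\xi^N\nabla\tilde w\|_{L^2(S)}$ and $Z:=\|\xi^{N-1}\tilde w\|_{L^2(S)}+|\tilde c|$. We claim that
\begin{equation}\label{Z}
\av{Z^2}=o\big(\e^2+\dd+\av{Y^2}\big).
\end{equation}
For $\psi\in C_c(S)$, apply \eqref{equi2} to $\psi(y)$ times a cutoff in $r$. This gives $\av{|\int_S\tilde w\psi|^2}=o(\e^2+\dd)$. Likewise $\av{\|\tilde w\|_{L^1}^2}\le C(\e^2+\dd)$. Since
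\[
\tilde c\int_\Sigma\zeta=|F_s|-\av{|F_s|}-\e tP_0-\int_S\zeta\tilde w ,
\]
we also have $\av{\tilde c^2}=o(\e^2+\dd)$.

Next, by the H\"older and Sobolev inequalities, any $w\in C^1(S)\cap L^1(S)$ satisfies
\begin{gather*}
\|\xi^{N-2}w\|_2\le\|\xi^Nw\|_{2n/(n-1)}^{n/(n+1)}\|w\|_1^{1/(n+1)},\\
\|\xi^Nw\|_{2n/(n-1)}\le C\big(\|\xi^N\nabla w\|_2+\|\xi^{N-1}w\|_2\big).
\end{gather*}
By Young's inequality, $\|\xi^{N-2}w\|_2\le C(\|\xi^N\nabla w\|_2+\|w\|_1)$. The spare power of $\xi$ controls $\xi^{N-1}w$ where $\xi$ is small, and Rellich's theorem applies elsewhere. So the map $w\mapsto\xi^{N-1}w\in L^2(S)$ is compact for the norm $\|\xi^N\nabla w\|_2+\|w\|_1$. Hence for each $\theta>0$ there are finitely many $\psi_j\in C_c(S)$ such that
\[
\|\xi^{N-1}w\|_2\le\theta\big(\|\xi^N\nabla w\|_2+\|w\|_1\big)+\sum_j\Big|\int_Sw\psi_j\Big| .
\]
Taking $w=\tilde w$ proves \eqref{Z}.

\textbf{Step 5:} Since $|\nabla\zeta|\le C\xi^{2N-1}$, the last integral in \eqref{taylor} is at most $C(Y^2+Z^2+\e^2t^2)$. The main term is
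\[
B(w_s,\varphi_s)-\tfrac12B(\varphi_s,\varphi_s)=\e^2t^2q(\xi)+\e t\,\mathcal L+B(\tilde w,\tilde\varphi)-\tfrac12B(\tilde\varphi,\tilde\varphi),
\]
where
\[
q(\xi):=kQ(1,\zeta)-\tfrac12k^2Q(\zeta,\zeta),\qquad \mathcal L:=B(1,\tilde\varphi)+kB(\tilde w,\zeta)-kB(\zeta,\tilde\varphi).
\]
Because $\zeta-\zeta^2/2\ge\zeta/2$,
\[
B(\tilde w,\tilde\varphi)-\tfrac12B(\tilde\varphi,\tilde\varphi)\ge\tfrac12Y^2-C(YZ+Z^2).
\]
Moreover $\mathcal L=\int_S\xi^N\mathbf V\cdot\nabla\tilde w+O(Z)$ for a fixed bounded field $\mathbf V$. Approximate $\mathbf V$ in $L^2(\{\xi>0\})$ by smooth fields compactly supported in $S\cap\Omega\cap\{\xi>0\}$, and integrate by parts. This gives $|\mathcal L|\le\theta Y+C_\theta Z$ for every $\theta>0$. By \eqref{Z}, all the error terms have average $o(\e^2+\dd+\av{Y^2})$. The part involving $Y$ is absorbed by $\frac12\av{Y^2}$, and therefore
\begin{equation}\label{JF}
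\av{P(F_s)}\ge\av{P(G_s)}+\e^2\av{t^2}q(\xi)-o(\e^2+\dd).
\end{equation}

\textbf{Step 6:} Choose $s$ with $P(G_s)\le\av{P(G_s)}$. These sets converge to $E$, their perimeters converge to $P_0$, and their volumes differ from $\bar v_\e(\lambda_\e)$ by at most $\dd+o(\e^2)$. By Lemma \ref{Lvol}(i) the volume can be corrected at a cost of at most $(|H|+1)\dd+o(\e^2)$. The term $L\dd$ in \eqref{gain} absorbs all the errors involving $\dd$. So the corrected sets $G_\e$ satisfy
\[
\int P(E_s)\,dM\ge P(G_\e)+\e^2\frac{c_*}{c_W}q(\xi_i)-o(\e^2).
\]
By \eqref{cut} and \eqref{QK}, $q(\xi_i)\to-K/2$. A diagonal argument finishes the proof.
\end{proof}

\section{Proofs of Main Theorems}\label{S6}

In Theorems \ref{T1}, \ref{T2} and \ref{T3}, a convergent sequence of bounded rescaled energy has its limit in $\mathcal U_1$, by the first-order theory. So we only need to consider $u_E\in\mathcal U_1$. We begin with the recovery sequences.

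\begin{lemma}\label{Lrec}
Let $\partial\Omega$ be $C^{1,\alpha}$. Let $F_\e\to E$ be isoperimetric, with $|F_\e|=v+\e\beta'+o(\e)$. Then there are $u_\e\to u_E$ with
\begin{equation}\label{up2}
\F_\e^{(1)}(u_\e)\le e_\e(\lambda_\e^*)+\sigma_0D(F_\e)+o(\e).
\end{equation}
If in addition $\partial\Omega$ is smooth, $\beta'=\beta$, $H_{F_\e}=H+O(\e)$ and $D(F_\e)=O(\e^2)$, then
\begin{equation}\label{up3}
\F_\e^{(1)}(u_\e)\le e_\e(\lambda_\e^*)+\sigma_0D(F_\e)-c_*K\e^2+o(\e^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\e\lambda_\e^*$ and $u_\e:=z_\ell(d_{F_\e}/\e-\tau)$. Note that $\int tz'\,dt=-\sigma_1$. By \eqref{par1} and \eqref{decay}, for bounded $\tau$,
\begin{align*}
\int_\Omega u_\e\,dx&=b_\ell-\int_\R|F_\e^{\e(t+\tau)}|\,z_\ell'(t)\,dt\\
&=m+\e\big(-\chi\Lambda-(b-a)\beta'+\sigma_1P_0-(b-a)P_0\tau\big)+o(\e).
\end{align*}
So the mass constraint holds for some $\tau=\tau_\e\to(\beta-\beta')/P_0$.

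For this function $\varrho=0$, and the last term of \eqref{id} vanishes. Using $\int t\,d\mu_\ell=0$ and \eqref{par1}, we find that $(\F^{(1)}_\e(u_\e)-e_\e(\lambda_\e^*))/\sigma(\ell)$ equals
\[
D(F_\e)+\int\Theta_{F_\e}(\e(t+\tau_\e))\,d\mu_\ell+(H_{F_\e}-H)\big(\e\tau_\e P(F_\e)+O(\e^2)\big).
\]
Now \eqref{up2} follows from \eqref{par1} and \eqref{decay}. Under the additional hypotheses $\tau_\e\to0$, and \eqref{up3} follows from \eqref{par2} and $\int t^2d\mu_\ell\to c_*/c_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The lower bound is Proposition \ref{Plow}, which uses only \eqref{H0}--\eqref{H2}. The upper bound follows from \eqref{eexp} and \eqref{up2}, with $F_\e=E$.
\end{proof}

For the next two proofs, we note that Proposition \ref{PJ} and \eqref{id} give, with $\ell=\e\lambda_\e$,
\begin{equation}\label{low3}
\F_\e^{(1)}(u_\e)\ge e_\e(\lambda_\e)+\sigma(\ell)\Big[D(G_\e)+\big(H-\hat H_\e(\lambda_\e)\big)(|G_\e|-v)\Big]-c_*K\e^2-o(\e^2).
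\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1:} We choose the masses. Take a countable family of closed balls in $L^1(\Omega)$ whose interiors form a base. For the $j$-th ball, let $Z_j$ be the set of volumes of the isoperimetric sets that it contains. Each $Z_j$ is closed in $(0,1)$. By Lemma \ref{Lvol}(ii) and the theorems of Alexandrov and Lebesgue, a.e.\ $v$ has two properties:
\begin{itemize}
\item $\I(v+h)=P_0+\I'(v)h+\frac12\I''(v)h^2+o(h^2)$;
\item $v$ is a density point of every $Z_j$ that contains it.
\end{itemize}
Fix such a $v$. By \eqref{semi}, $H_E=\I'(v)$ for every $u_E\in\mathcal U_1$, so $\inf\F^{(2)}=\Gamma_2$.

\textbf{Step 2:} We expand $e_\e(\lambda_\e^*)$. By Taylor's formula,
\[
\gamma_a=-\frac{\ell^2}{2\omega_a}-\frac{W'''(a)\ell^3}{6\omega_a^3}+o(\ell^3),
\]
and similarly for $\gamma_b$. The equation $\Delta_\ell=\e H\sigma(\ell)$ gives
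\[
(b-a)(\lambda_\e^*-\Lambda)=\e\Lambda\Big(\sigma_1H-\frac\Lambda{2\omega_a}+\frac\Lambda{2\omega_b}\Big)+o(\e).
\]
The derivative of $\sigma_1P_0\lambda-\frac12\chi\lambda^2$ at $\Lambda$ is $(b-a)\beta$. So Lemma \ref{Lsig} yields
\begin{equation}\label{e3}
e_\e(\lambda_\e^*)=\sigma_0P_0+\e\Gamma_2+\e^2\big(C_m-c_W\beta^2\I''(v)\big)+o(\e^2).
\end{equation}

\textbf{Step 3:} Let $u_\e\to u_E$ with $\F_\e^{(3)}(u_\e)\le C$. By Proposition \ref{Plow}, $\F^{(2)}_\e(u_\e)\to\Gamma_2$ and \eqref{opt} holds. So \eqref{low3} applies with $\lambda_\e=\lambda_\e^*$ and $|G_\e|=v+\e\beta+o(\e)$. Since $P(G_\e)\ge\I(|G_\e|)$, we have $D(G_\e)\ge\frac12\I''(v)\beta^2\e^2-o(\e^2)$. Together with \eqref{e3}, this is the $\Gamma$-$\liminf$ inequality.

\textbf{Step 4:} The density property and a diagonal argument give isoperimetric sets $F_\e\to E$ with $|F_\e|=v+\e\beta+o(\e)$. Then $D(F_\e)=\frac12\I''(v)\beta^2\e^2+o(\e^2)$. Applying \eqref{semi} to $F_\e$ with $h=\pm\e$ gives $H_{F_\e}=H+O(\e)$. The $\Gamma$-$\limsup$ inequality now follows from \eqref{up3} and \eqref{e3}. The statement on minimizers is the usual consequence of $\Gamma$-convergence.
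\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\sigma_1=\chi=\beta=\Gamma_2=0$. By \eqref{Hq}, $|a_\ell-a|=(q|\ell|/\omega)^{1/q}(1+o(1))$, and so $\gamma_a$ and $\gamma_b$ equal $-C_q|\ell|^{1+1/q}(1+o(1))$. Thus, locally uniformly in $\lambda$,
\begin{equation}\label{eq}
e_\e(\lambda)=\sigma_0P_0-C_q|\lambda|^{1+1/q}\e^{1/q}+\sigma_2P_0\lambda^2\e^2+o(\e^{1/q}+\e^2).
\end{equation}
The upper bound follows from \eqref{up3} with $F_\e=E$.

For the lower bound, let $u_\e\to u_E$ have bounded rescaled energy. Then $\F^{(2)}_\e(u_\e)\to0$, and \eqref{opt} gives $\E_\e(\lambda)=o(\e)$ locally uniformly in $\lambda$. Fix $\theta>0$ and choose $\lambda_\e$ as follows.
\begin{itemize}
\item If $\bar v_\e(\Lambda+\theta)\le v$, take $\lambda_\e=\Lambda+\theta$.
\item Otherwise, if $\bar v_\e(\Lambda-\theta)\ge v$, take $\lambda_\e=\Lambda-\theta$.
\item In the remaining case, take by continuity $\lambda_\e\in(\Lambda-\theta,\Lambda+\theta)$ with $\bar v_\e(\lambda_\e)=v$.
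\end{itemize}
In each case, by \eqref{eexp}, the sets $G_\e$ of Proposition \ref{PJ} satisfy
\[
\big(H-\hat H_\e(\lambda_\e)\big)(|G_\e|-v)\ge\frac{(b-a)\theta}{2\sigma_0}\big||G_\e|-v\big|
\]
for small $\e$. By Lemma \ref{Lvol}(iii), $D(G_\e)\ge-o(1)\big||G_\e|-v\big|$. So the bracket in \eqref{low3} is nonnegative for small $\e$. Insert \eqref{eq}, let $\e\to0$, and then let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We ignore the dilation that normalizes $|\Omega|$.

\textbf{Part (i):} Let $\Omega:=\{|x_1|<1,\ |x_2|<\delta+|x_1|\}$, with $\delta>0$ small, and let $E:=\Omega\cap\{x_1<0\}$. Consider a set $F$ with smooth relative boundary, $P(F)\le3\delta$ and $\frac14\le|F|/|\Omega|\le\frac34$. Some boundary arc of $F$ joins the upper side of $\Omega$ to the lower side. Otherwise each boundary component, of length $l$, would cut off an area at most $Cl^2$, and one of the two phases would have area $O(\delta^2)$. If the upper end of this arc has abscissa $x_1$, then
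\begin{equation}\label{pin}
P(F)\ge2\delta+|x_1| .
\end{equation}
By approximation, $E$ is isoperimetric and $P_0=2\delta$. Since $H=0$, \eqref{F2} would give $\F^{(2)}(u_E)=0$.

Suppose that $u_\e\to u_E$ and $\F^{(2)}_\e(u_\e)\to0$ along a sequence. By density we may assume that $u_\e$ is smooth on $\overline\Omega$. By \eqref{opt}, $\E_\e(0)=o(\e)$. Sard's theorem then gives regular levels $s_1\in(-\frac12,-\frac14)$ and $s_2\in(\frac14,\frac12)$ with $P(E_{s_i})\le2\delta+o(\e)$. By \eqref{pin}, both level curves pass within $r_\e=o(\e)$ of the corner $x_0=(0,\delta)$ and continue to the lower side. So $u_\e$ oscillates by at least $\frac12$ on each arc $\Omega\cap\partial B_r(x_0)$ with $r_\e<r<\e$. Hence
\[
\int_{\Omega\cap B_\e(x_0)}|\nabla u_\e|^2\,dx\ge C^{-1}\log(\e/r_\e)\to\infty .
\]
But $|\nabla u_\e|^2\le2\varrho/\e+C/\e^2$, so this integral is bounded. This contradiction shows that the $\Gamma$-$\liminf$ at $u_E$ is strictly positive.

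\textbf{Part (ii), Step 1:} For small $\delta>0$ and $(s_1,s_2)$, define in polar coordinates
\[
\Omega:=\{r<1+\delta(f(\phi)+\cos3\phi)\},\qquad f:=\sin^6\phi+s_1\sin^2\phi+s_2\sin^4\phi .
\]
This domain is analytic and strictly convex. Consider the circular arc, possibly a segment, that joins the boundary points with angles $\phi-\vartheta$ and $\phi+\pi+\vartheta$ and cuts off the area $|\Omega|/2+h$ on the side of the intermediate angles. Its length $l(\phi,\vartheta,h)$ is smooth in all variables, including $\delta,s_1,s_2$, for small $\vartheta,h,\delta$.

An arc enclosing a small area $\mathcal A$ over a chord of length $l_0$ has length $l_0+6\mathcal A^2/l_0^3+O(\mathcal A^4)$. This gives
\begin{align*}
l={}&2-\vartheta^2+\tfrac34(h-2\vartheta)^2+\delta\big(2f(\phi)+(4\vartheta+h)\sin3\phi\big)\\
&+O\big(|\vartheta|^3+|h|^3+\delta(\vartheta^2+h^2)+\delta^2\big).
\end{align*}
So $l$ is strictly convex in $\vartheta$. For $\delta=0$ its minimum is at $\vartheta=\frac34h+O(h^2)$ and does not depend on $\phi$. Therefore
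\[
\min_\vartheta l=l_*(h)+\delta\,Y(\phi,h),\qquad Y|_{\delta=0}=2f(\phi)+4h\sin3\phi+O(h^2),
\]
where $l_*$ is the even function given by the disk and $Y$ is smooth in all variables.

Taking complements and reflecting in the horizontal axis gives $Y(\phi,h)=Y(\phi+\pi,-h)=Y(-\phi,-h)$. By the implicit function theorem we can choose $s_1,s_2=O(\delta)$ so that $\partial_\phi^2Y(0,0)=\partial_\phi^4Y(0,0)=0$. Fix a small $\delta$. Then $Y(\cdot,0)$ is even, $\pi$-periodic and $C^6$-close to $2\sin^6\phi$, and its derivatives of orders $1$ to $5$ vanish at $0$. So it attains its minimum only on $\pi\mathbb Z$.

Isoperimetric interfaces in a strictly convex domain are connected \cite{SZ}. Those that bisect $\Omega$ are thus single arcs, and they are close to diameters. By the above and by symmetry, the only one is the horizontal segment. Hence $\inf\F^{(2)}=0$. Moreover $\partial_hY(0,0)=0$ and $\partial_\phi\partial_hY(0,0)>0$. Choosing $\phi=-\theta h^{1/5}$ with $\theta>0$ small and fixed, we obtain, for small $h>0$,
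\[
\I(v+h)\le P_0-h^{6/5}/C .
\]

\textbf{Part (ii), Step 2:} Let $h:=\e^{4/3}$ and let $F_\e$ be isoperimetric with volume $v+h$. Along subsequences $F_\e$ converges to an isoperimetric set, so Proposition \ref{Ppar} applies. Let $U_\e:=z(d_{F_\e}/\e)$. Since $z$ is odd, \eqref{par1} with $\alpha=1$ gives
\begin{gather*}
\int_\Omega U_\e\,dx=O(h),\qquad \int_\Omega W'(U_\e)\,dx=O(\e^2),\\
\int_\Omega\e^{-1}W(U_\e)+\e|\nabla U_\e|^2\,dx\le\sigma_0P(F_\e)+C\e^2 .
\end{gather*}
Adding a constant of size $O(h)$ restores the mass constraint, at a cost of $O(\e h+h^2/\e)$. Thus
\[
\inf\F_\e^{(1)}\le\sigma_0P_0-\e^{8/5}/C+C\e^{5/3},
\]
and so $\inf\F^{(3)}_\e\to-\infty$.
\end{proof}

\end{document}
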